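\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\titleformat{\section}[block]{}{\thesection.}{1ex}{\centering}[]
\titleformat{\subsection}[runin]{\bf}{\thesubsection.}{1ex}{}[]

\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}\newcommand{\bC}{\mathbf C}\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Irr}{Irr}
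\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\sgn}{sgn}

\title{Blocks of quasi-simple groups in odd characteristic\\ have Morita Frobenius number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
ABSTRACT. For every odd prime $\ell$, we prove that all $\ell$-blocks of all quasi-simple finite groups have Morita Frobenius number 1. For $\ell=2$ we prove the same outside certain blocks of $E_8(q)$, where we obtain the bound 2.
\end{quote}

\section{INTRODUCTION}

Fix a prime $\ell$ and put $k=\overline{\mathbb F}_\ell$. For a finite dimensional $k$-algebra $A$, write $A^{(\ell^a)}$ for the ring $A$ on which $c\in k$ acts as multiplication by $c^{1/\ell^a}$. The smallest $a\geq 1$ for which $A$ and $A^{(\ell^a)}$ are Morita equivalent over $k$ is the \textit{Morita Frobenius number} $mf(A)$. It is also the smallest $a$ such that the basic algebra of $A$ is defined over $\mathbb F_{\ell^a}$ \cite{K}.

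Kessar \cite{K} showed that Donovan's conjecture amounts to bounding the Cartan invariants and the Morita Frobenius number of a block in terms of its defect. A proof of the conjecture has recently been announced \cite{OA}. For arbitrary finite groups there is no bound independent of the defect \cite{EL}. For quasi-simple groups, Farrell \cite{F} obtained the value 1 for the alternating and sporadic groups, in defining characteristic, and for all unipotent blocks outside two families in $E_8(q)$. One of these families occurs for every $\ell\equiv2$ modulo 3. Farrell and Kessar \cite{FK} then proved that every block of a quasi-simple group has Morita Frobenius number at most 4, both over $k$ and over its Witt vectors, and they obtained the value 1 in many cases. The value is also 1 for all blocks with quaternion defect groups \cite{EEKLS}. Here we settle the question over $k$ for all odd primes, and we halve the bound for $\ell=2$. The notation is explained in Section~\ref{sec:lie}.

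\begin{theorem}\label{main}
Let $G$ be a quasi-simple finite group and let $b$ be a block of $kG$.
\begin{enumerate}[(a)]
\item If $\ell$ is odd, then $mf(b)=1$.
\item If $\ell=2$, then $mf(b)\leq2$. Moreover $mf(b)=1$, except possibly when $G=E_8(q)$ with $q$ odd and
\begin{itemize}
\item $b$ is one of the two unipotent blocks attached to $E_6[\theta^{\pm1}]$ or ${}^2E_6[\theta^{\pm1}]$, or
\item $b$ lies in $\cE_2(G,s)$, where $s\neq1$ has odd order and its centralizer has a factor of type $E_6$ or $E_7$.
\end{itemize}
\end{enumerate}
\end{theorem}

We do not decide whether the value 2 occurs in part (b).

Most blocks are handled by adding a Chevalley involution to the method of \cite{FK}, which compensates for Galois conjugation by a linear character. This cannot work for the unipotent blocks excluded in \cite{F}. For those we construct a derived equivalence with a group algebra, of the kind predicted by Brou\'e, and show that it is perverse, as expected by Chuang, Rouquier and Craven \cite{CR,Cr}. Rationality can be carried across such an equivalence. The construction uses the tilting representations of Eteve \cite{Et2}, found independently by Zhu, and was suggested by the translation theorem of Bonnaf\'e, Dudas and Rouquier \cite{BDuR}. See \cite{Et3,Et4} for related recent work on generic unipotent representations and on the cohomology of Deligne--Lusztig varieties. The derived equivalences are a tool here, and we claim no priority for them.

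Section~\ref{sec:gen} gives a criterion for $mf=1$ in terms of tilting complexes. Section~\ref{sec:lie} reduces the problem for odd $\ell$ to two kinds of isolated blocks of $E_8(q)$. The tilting complexes are built in Section~\ref{sec:tilt} and applied to these blocks in Section~\ref{sec:E8}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{GENERAL RESULTS ON MORITA FROBENIUS NUMBERS}\label{sec:gen}

\subsection{Semilinear automorphisms.}
Let $\sigma$ be the map $c\mapsto c^\ell$ on $k$. If $A$, or an algebra Morita equivalent to it, has a $\sigma^a$-semilinear ring automorphism, then $mf(A)$ divides $a$. Group algebras have Morita Frobenius number 1, as do blocks with cyclic defect groups \cite[Section 2]{F}. This property passes to tensor products.

We use an $\ell$-modular system $(K,\cO,k)$ with $K$ large enough. Applying $\sigma$ to coefficients gives a semilinear automorphism of $kG$. Let $\hat\sigma$ be the automorphism of the cyclotomic numbers which raises $\ell'$-roots of unity to the power $\ell$ and fixes those of $\ell$-power order. Then $\hat\sigma$ maps $\Irr(b)$ to $\Irr(\sigma(b))$ \cite[Lemma 2.2]{F}. In particular $mf(b)=1$ if $b$ contains a character fixed by $\hat\sigma$.

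\subsection{A criterion using tilting complexes.}\label{sub:crit}
Let $B$ be a finite dimensional $k$-algebra and $\Gamma$ a tilting complex over $B$ with endomorphism algebra $A$. For a simple $A$-module $\varphi$, let $Q_\varphi$ be the corresponding indecomposable summand of $\Gamma$. Let $\Sigma_\varphi\in D^b(B)$ be the image of $\varphi$ under Rickard's derived equivalence. Thus $\Hom(Q_\psi,\Sigma_\varphi[n])$ is $k$ if $(\psi,n)=(\varphi,0)$, and is zero otherwise.

Call a thick subcategory of $K^b(\mathrm{proj}\,B)$ \textit{adapted} if it is generated by projective modules and is also generated by some of the $Q_\varphi$. A perfect complex has a minimal representative built from projective modules, and one built from the $Q_\varphi$. Membership in an adapted subcategory can be read off from either. So adapted subcategories are closed under intersections and joins.

Given a finite set $\mathfrak F$ of adapted subcategories, call $\varphi$ and $\psi$ \textit{equivalent} if $Q_\varphi$ and $Q_\psi$ lie in the same members of $\mathfrak F$. The next result rests on the principle, due to Chuang and Rouquier \cite{CR}, that a perverse equivalence is determined by its filtration and its shifts.

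\begin{proposition}\label{crit}
Suppose that for each equivalence class with more than one element there is an integer $m$ such that all $\varphi$ in the class satisfy the following condition.
\begin{itemize}
\item[$(\dagger)$] $H^j(\Sigma_\varphi)=0$ for $j<m$, and $\Hom(P,H^m(\Sigma_\varphi))\neq0$ for some term $P$ of the minimal complex of projective modules representing $Q_\varphi$.
\end{itemize}
Then the following hold.
\begin{enumerate}[(a)]
\item If $Q_\varphi$ lies in no member of $\mathfrak F$, then $\Sigma_\varphi$ is a shift of a simple module.
\item If $A$ has a $\sigma$-semilinear automorphism which fixes each simple module up to isomorphism, then $mf(B)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a maximal chain $K^b(\mathrm{proj}\,B)=\cD_1\supset\dots\supset\cD_{r+1}=0$ in the lattice generated by $\mathfrak F$ and these two extremes. An indecomposable projective module, or a complex $Q_\varphi$, has \textit{level} $i$ if it lies in $\cD_i$ but not in $\cD_{i+1}$. We give the corresponding simple modules the same level. The $\varphi$ of level $i$ form one equivalence class. Comparing ranks of Grothendieck groups shows that there are equally many simple $B$-modules of level $i$.

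Let $Bf_i$ be the sum of the indecomposable projective modules in $\cD_i$, and put $B_i=f_iBf_i$. For $X\in\cD_i$ and $Y\in D^b(B)$ we have
\begin{equation}\label{trunc}
\Hom_B(X,Y)=\Hom_{B_i}(f_iX,f_iY),
\end{equation}
and the $f_iQ_\varphi$ of level at least $i$ form a tilting complex over $B_i$. Hence the right orthogonal of $f_i\cD_{i+1}$ in $D^b(B_i)$ has two bounded $t$-structures with hearts of finite length. The simple objects of the first heart are the $f_iS$, for $S$ simple of level $i$. Those of the second are the $Y_\varphi=f_i\Sigma_\varphi$, for $\varphi$ of level $i$.

We claim that the two hearts agree up to a shift. First, there is an integer $m_i$ such that the lowest cohomology of every $Y_\varphi$ lies in degree $m_i$. This is clear if there is only one $\varphi$, and otherwise it follows from $(\dagger)$. Shift the second $t$-structure so that its simple objects are the $Y_\varphi[m_i]$, and write $H'$ for its cohomology.

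Let $S$ be a simple object of the first heart. Then $\Hom(S,Y_\varphi[m_i+n])=0$ for $n<0$, so $H'^j(S)=0$ for $j>0$. Each $Y_\varphi[m_i]$ receives a non-zero map from some such $S$, and is then a quotient of $H'^0(S)$. Suppose that a simple object $S'$ of the first heart has lowest cohomology $H'^{-n}(S')$ with $n>0$. Choose a subobject $Y_\varphi[m_i]$ of this cohomology, and $S$ as above. The composite
\[ S\to Y_\varphi[m_i]\to S'[-n]\]
is non-zero on $H'^0$. This is impossible, as $S$ and $S'$ are modules. So the first heart is contained in the shifted second one, and they are equal. This proves the claim, and the case $i=1$ gives (a).

For (b), the automorphism of $A$ induces a $\sigma$-semilinear autoequivalence $\Theta$ of $D^b(B)$ fixing all $Q_\varphi$ and $\Sigma_\varphi$. It therefore preserves each $\cD_i$. We prove that $\Theta P\cong P$ for every indecomposable projective module $P$, by descending induction on its level $i$.

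By the claim and (\ref{trunc}), $\Hom(\Theta P,S[n])$ and $\Hom(P,S[n])$ have the same dimension for all simple $S$ of level $i$. So the minimal complex representing $\Theta P$ contains $P$ once, in degree 0, and all its other indecomposable terms have level greater than $i$. If $P'$ is such a term, then $\Theta P'\cong P'$ by induction, so
\[\Hom(P',\Theta P[n])=0=\Hom(\Theta P,P'[n])\qquad(n\neq0).\]
In a minimal complex, neither the inclusion of the highest term nor the projection onto the lowest term is null-homotopic. Thus $\Theta P$ is concentrated in degree 0. As it is indecomposable, $\Theta P\cong P$. Hence $\Theta$ induces a $\sigma$-semilinear automorphism of the basic algebra of $B$.
\end{proof}

\section{FINITE GROUPS OF LIE TYPE IN NON-DEFINING CHARACTERISTIC}\label{sec:lie}

Let $\bH$ be a simple, simply connected algebraic group in characteristic $p\neq\ell$, with a Frobenius endomorphism $F$ defining an $\mathbb F_q$-structure. Let $\bG$ be an $F$-stable Levi subgroup of $\bH$, possibly $\bH$ itself, with dual group $\bG^*$. Fix an $\ell$-subgroup $Z_0$ of $Z(\bH)^F$. The image $\bar b$ in $k(\bG^F/Z_0)$ of a block $b$ of $k\bG^F$ is again a block. For odd $\ell$, let $e$ be the order of $q$ modulo $\ell$. Unipotent characters and unipotent classes are labelled as in \cite[Chapter 13]{C}.

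\subsection{Lusztig series and blocks.}
We use the following known results.
\begin{enumerate}[(B1)]
\item Each block of $\bG^F$ lies in a union of Lusztig series $\cE_\ell(\bG^F,s)$, where $s\in\bG^{*F}$ is a semisimple $\ell'$-element, and it contains a character of $\cE(\bG^F,s)$ \cite[Theorem 9.12]{CE}.

\item If $C_{\bG^*}(s)$ lies in an $F$-stable Levi subgroup $\bM^*$, then each block in $\cE_\ell(\bG^F,s)$ is Morita equivalent to a block in $\cE_\ell(\bM^F,s)$ \cite{BR}. The group $Z_0$ acts in the same way on both sides of the bimodule, so the equivalence passes to the quotients by $Z_0$. We may therefore always reduce to the case where $s$ is \textit{quasi-isolated}, meaning that $C_{\bG^*}(s)$ lies in no proper Levi subgroup.

\item Let $\ell$ be odd. By \cite[Theorem A]{KM2}, each block in $\cE_\ell(\bG^F,s)$ has the form $b(\bL,\lambda)$. This block depends only on the $\bG^F$-class of $(\bL,\lambda)$ and contains all constituents of $R_\bL^\bG(\lambda)$. After conjugating $s$, the pair can be taken with these properties:
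\begin{itemize}
\item $\bL$ is $e$-split and $\lambda\in\cE(\bL^F,s)$;
\item the Jordan correspondent of $\lambda$ is $e$-cuspidal, and $Z^\circ(\bL^*)$ and $Z^\circ(C^\circ_{\bL^*}(s))$ have the same Sylow $\Phi_e$-torus;
\item the constituents of the restriction of $\lambda$ to $[\bL,\bL]^F$ have central defect.
\end{itemize}
For $\ell\geq7$, non-conjugate pairs with the first two properties give different blocks.

\item If $Z(\bG)$ is connected, Jordan decomposition is a bijection from $\cE(\bG^F,s)$ to the unipotent characters of $\bC^F$, where $\bC=C_{\bG^*}(s)$. It preserves multiplicities in Deligne--Lusztig characters up to a common sign \cite[Theorem 4.23]{L}. Call a character \textit{ambiguous} if another irreducible character has the same multiplicities. For general $\bG$, call a character ambiguous if it lies under an ambiguous character in a regular embedding.

Ambiguous characters exist only if $\bC$ has a factor of type $G_2$, $F_4$ or $E_n$. On a factor $E_6$ their Jordan correspondent is $E_6[\theta^{\pm1}]$ or ${}^2E_6[\theta^{\pm1}]$. For a factor $E_6$ or $E_7$, at most two characters share the same multiplicities. See \cite[Section 6]{DM} and \cite[Section 4.5]{GM} for simple $\bC$. The statements extend to our centralizers because, in classical type, unipotent characters with proportional uniform projections are equal.
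\end{enumerate}

\subsection{Chevalley involutions.}

\begin{lemma}\label{order}
Suppose that $\bH$ is not of type $A$ and that the $\ell'$-element $s$ is quasi-isolated in $\bG^*$. Then $s^\ell\in s^{\pm1}Z(\bG^*)$, unless $\bG=E_8$ and $s$ has order $5$.
\end{lemma}

\begin{proof}
The image of $s$ in each simple factor of $\bG^*/Z(\bG^*)$ is quasi-isolated. By \cite{Bo}, its order divides 4 in types $B$, $C$ and $D$. In the exceptional types the order is at most 6, and it equals 5 only in $E_8$.

In a factor of type $A$, a quasi-isolated element of order $d$ has $d$ eigenspaces. They are permuted regularly by the component group of its centralizer, which is cyclic. The group $C_{\bG^*}(s)$ must permute them transitively, since it lies in no proper Levi subgroup. So $d$ divides the exponent of $C_{\bG^*}(s)/C^\circ_{\bG^*}(s)$. This divides the exponent of $Z(\bG)/Z^\circ(\bG)$, and hence that of $Z(\bH)$.

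At most one factor of $\bG$ is not of type $A$. If $Z(\bH)=1$, only that factor contributes. If $\bH$ is classical, all the orders divide 4. If $\bH=E_6$, then all the orders divide 3 or there is only one factor. If $\bH=E_7$, then they all divide 4 or there is only one factor. Outside the stated exception, $s$ thus has order $1,2,3,4$ or $6$ modulo $Z(\bG^*)$. The only units modulo these integers are $\pm1$.
\end{proof}

\begin{lemma}\label{chev}
Suppose that $s^\ell\in s^{\pm1}Z(\bG^*)$. Let $b=b(\bL,\lambda)$ be as in (B3), or let $\bL=\bG$ and let $b$ be the block of some $\lambda\in\cE(\bG^F,s)$. If $\lambda$ is not ambiguous, then $mf(\bar b)=1$. If $\lambda$ is ambiguous and $C^\circ_{\bL^*}(s)$ has a factor $E_6$ or $E_7$, then $mf(\bar b)\leq2$.
\end{lemma}

\begin{proof}
Take a regular embedding $\bG\subseteq\widetilde\bG$ and put $\widetilde\bL=\bL Z(\widetilde\bG)$. Choose an $\ell'$-element $\tilde s\in\widetilde\bL^{*F}$ over $s$, and $\tilde\lambda\in\cE(\widetilde\bL^F,\tilde s)$ over $\lambda$. Then $\tilde s^\ell=\tilde s^\varepsilon z$ with $\varepsilon=\pm1$ and $z\in Z(\widetilde\bG^*)^F$. Let $\hat z$ be the corresponding linear $\ell'$-character of $\widetilde\bG^F$. For each pair $(\bT,\xi)$ in $\widetilde\bL$ belonging to $\tilde s$, we have
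\[\hat\sigma\big(R_\bT^{\widetilde\bL}(\xi)\big)=R_\bT^{\widetilde\bL}(\xi^\ell)=\hat z\,R_\bT^{\widetilde\bL}(\xi^\varepsilon).\]

For an $F$-stable maximal torus $\bT$ of $\widetilde\bL$, the automorphisms of $\widetilde\bG$ which invert $\bT$ form an $F$-stable coset of $\bT/Z(\widetilde\bG)$. By Lang's theorem one of them, say $\iota_\bT$, commutes with $F$. It stabilizes $\bG$, $\bL$ and $\widetilde\bL$, and it inverts $Z_0$. For two choices of $\bT$, the restrictions to $\widetilde\bL$ differ by an inner automorphism commuting with $F$. As $Z(\widetilde\bL)$ is connected, this is conjugation by an element of $\widetilde\bL^F$. So any one $\iota=\iota_{\bT_0}$ sends every $R_\bT^{\widetilde\bL}(\xi)$ to $R_\bT^{\widetilde\bL}(\xi^{-1})$.

Let $\tau$ be Galois conjugation, followed by tensoring with $\hat z^{-1}$, and followed by $\iota$ if $\varepsilon=-1$. This operation comes from a $\sigma$-semilinear automorphism of $k\widetilde\bG^F$ which induces one of $k(\bG^F/Z_0)$. It is compatible with Lusztig induction, and it fixes all Deligne--Lusztig characters of $\widetilde\bL^F$ belonging to $\tilde s$.

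If $\lambda$ is not ambiguous, then $\tau$ fixes $\tilde\lambda$. After composing $\tau$ with conjugation by an element of $\widetilde\bL^F$, we may assume that it fixes $\lambda$, and hence $b$. So $mf(\bar b)=1$. In the second case the same argument applies to $\tau^2$, by (B4).
\end{proof}

\subsection{Reduction to $E_8$.}
Let $\bL$ be an $e$-split Levi subgroup and $\lambda\in\cE(\bL^F,s)$, with $s$ an $\ell'$-element. Put $Z=Z(\bL)^F_\ell$ and $W_\lambda=N_{\bG^F}(\bL,\lambda)/\bL^F$. We consider the condition
\begin{equation}\tag{$*$}
\lambda(1)_\ell=|[\bL,\bL]^F|_\ell\quad\text{and}\quad\ell\nmid|W_\lambda|.
\end{equation}

\begin{lemma}\label{defect}
Assume $(*)$.
\begin{enumerate}[(a)]
\item We have $\bL^F=Z\times L_0$, where $\lambda$ is trivial on $Z$ and has defect zero on $L_0$.
\item If $C_\bG(x)=\bL$ for some $x\in Z$, then $Z$ is a defect group of the block of any constituent $\chi$ of $R_\bL^\bG(\lambda)$.
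\end{enumerate}
\end{lemma}

\begin{proof}
Since $s$ is an $\ell'$-element, $\lambda$ is trivial on $Z$, and the linear characters of $\bL^F/[\bL,\bL]^F$ which fix $\lambda$ form an $\ell'$-group. By Clifford theory, the constituents of $\lambda$ on $[\bL,\bL]^F$ have defect zero. So $Z\cap[\bL,\bL]^F=1$. As $|\bL^F|=|Z^\circ(\bL)^F|\,|[\bL,\bL]^F|$, the group $Z$ maps isomorphically onto the Sylow $\ell$-subgroup of $\bL^F/[\bL,\bL]^F$. This gives (a).

For (b), let $y\in\bL^F$ be $\ell$-regular. The character formula for Lusztig restriction gives
\[\chi(xy)={}^*R_\bL^\bG(\chi)(xy)={}^*R_\bL^\bG(\chi)(y),\]
because all constituents of ${}^*R_\bL^\bG(\chi)$ are trivial on $Z$. By (a), $\lambda$ is the only one of them in its block $c$. Brauer's second main theorem shows that $c$ induces to the block of $\chi$. Now $c$ is a block of $C_{\bG^F}(Z)=\bL^F$ with defect group $Z$, and $N_{\bG^F}(Z,c)/\bL^F=W_\lambda$ is an $\ell'$-group. So $(Z,c)$ is a maximal Brauer pair.
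\end{proof}

\begin{proposition}\label{reduce}
Suppose that $\ell$ is odd, $\bH$ is not of type $A$, and $s$ is quasi-isolated in $\bG^*$. Let $b=b(\bL,\lambda)$ be as in (B3). Then $mf(\bar b)=1$, except possibly when $\bG=E_8$ and one of the following holds.
\begin{enumerate}[(I)]
\item $\ell\geq5$, $e\in\{1,2\}$, $\bL$ has type $E_6$ with $|Z^\circ(\bL)^F|=\Phi_e(q)^2$, $s\in Z(\bL^*)$, and $\lambda=\hat s\psi$ with $\psi=E_6[\theta^{\pm1}]$ or ${}^2E_6[\theta^{\pm1}]$.
\item $s$ has order $5$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{order} and~\ref{chev} we may assume that $\lambda$ is ambiguous, so $\bL$ has a factor of exceptional type. For $p\neq3$, the quotient $|E_6(q)|/E_6[\theta](1)$ is a power of $q$ times $3\Phi_3^3\Phi_6^2\Phi_9\Phi_{12}$, and so it is divisible by 27. The same holds for ${}^2E_6$, with $q$ replaced by $-q$. Thus the last condition in (B3) forces $\ell\geq5$ if $\bL$ has a factor $E_6$.

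In all cases, therefore, $\ell$ is prime to the orders of the centres of $\bH$, $[\bG,\bG]$ and $[\bL,\bL]$. Hence $Z_0=1$, the first part of $(*)$ holds, and $Z(\bG)^F_\ell$ is a direct factor of $\bG^F$.

Suppose that Lemma~\ref{defect}(b) applies and that $Z/Z(\bG)^F_\ell$ is cyclic. Then $k\bG^Fb$ is the tensor product of a group algebra and a block with cyclic defect groups, so $mf(b)=1$. We show that this happens outside case (I). Let $r\leq2$ be the difference between the semisimple ranks of $\bG$ and $\bL$. If $r=0$, take $x=1$.

If $r=1$, then $e\in\{1,2\}$ and $|W_\lambda|\leq2$. Also $Z=Z(\bG)^F_\ell\times\langle x\rangle$ for a non-central $x\in[\bG,\bG]$. The types of $(\bL,\bG)$ are $(E_6,E_6A_1)$, $(E_6,E_7)$, $(E_7,E_8)$ or $(E_6A_1,E_8)$. The omitted simple root has coefficient at most 2 in every root in the first three cases. It has coefficient at most 3 in the last, where $\ell\geq5$. So no root outside $\bL$ is trivial on $x$. As $[\bG,\bG]$ is simply connected, $C_\bG(x)=\bL$.

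If $r=2$, then $\bG=E_8$, $\bL$ has type $E_6$ and $s\in Z(\bL^*)$. On the cocharacters of $Z^\circ(\bL)$, the map $F$ acts as $qw$ with $w\in N_\bG(\bL)/\bL\cong W(G_2)$. Both eigenlines of a reflection in $W(G_2)$ are walls, so $w$ is not a reflection, as $\bL$ is $e$-split. If $w$ has order 3 or 6, then $e\in\{3,6\}$ and $\ell\geq7$. In that case $Z$ is cyclic, $|W_\lambda|$ divides 6, and $C_\bG(Z)=\bL$ by \cite[Proposition 2.2]{CE94}. The remaining possibility $w=\pm1$ is case (I).
\end{proof}

\section{TILTING COMPLEXES FOR PRIMES DIVIDING $q^2-1$}\label{sec:tilt}

In this section $\bG$ has connected centre and $\ell$ is odd. Let $\bB=\bT\bU$ be a Borel subgroup with $\bB$ and $\bT$ both $F$-stable. Let $W$ be the Weyl group, $w_0$ its longest element, and $N=l(w_0)$. Angle brackets denote closure under extensions and direct summands.

\subsection{The monodromic Hecke category.}
Consider the $k^\times$-valued characters $\xi$ of the tame fundamental group of $\bT$ which are fixed by some $wF$. Those fixed by a given $wF$ are the $k^\times$-valued characters of $\bT^{wF}$. Let $\cH$ be the free monodromic Hecke category over $k$ with these monodromies. It is a triangulated category of pro-sheaves on $\bU\backslash\bG/\bU$ with a convolution product $*$.

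The category $\cH$ has standard and costandard objects $\Delta_{w,\xi}$ and $\nabla_{w,\xi}$, with left monodromy $\xi$. We write $\Delta_w$ and $\nabla_w$ for their sums over $\xi$. A \textit{tilting sheaf} is an object with both a standard and a costandard filtration. The letters $T,T',T''$ always denote tilting sheaves. For the following facts see \cite{BY,BRi} for unipotent monodromy, and \cite{Go,Et1} in general.
\begin{enumerate}[(H1)]
\item Convolution with $\Delta_w$ is convolution with the constant sheaf on $\bU\dot w\bU$, shifted by $l(w)$. We have $\Delta_v*\Delta_w\cong\Delta_{vw}$ when lengths add. The unit is $\Delta_1$, and $\nabla_{w^{-1}}$ is inverse to $\Delta_w$.
\item Tilting sheaves generate $\cH$ and are closed under convolution, and $\Hom(T,T'[n])=0$ for $n\neq0$. For each simple reflection $r$ there are $T,T'$ and distinguished triangles $\Delta_r\to T\to T'$ and $T'\to T\to\nabla_r$.
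\item If $\xi$ is trivial on the coroots of a standard parabolic subgroup $W_J$, there is a tilting sheaf $T_{J,\xi}$ whose standard factors are the $\Delta_{u,\xi}$ with $u\in W_J$, each occurring once. (This is the big tilting sheaf of the Levi subgroup, twisted by $\xi$.)
\end{enumerate}
It follows that $[\Delta_v][\Delta_w]=[\Delta_{vw}]$ in the Grothendieck group for all $v,w$, and that
\begin{equation}\label{sides}
\Delta_w\in\langle T[-m]:m\geq0\rangle,\qquad\nabla_w\in\langle T[m]:m\geq0\rangle.
\end{equation}

Write $\mathrm{Ad}_F$ for $F$-twisted conjugation. Let $\pi$ be the quotient map from $\bU\backslash\bG/\bU$ to the stack $\mathcal X=(\bU\backslash\bG/\bU)/\mathrm{Ad}_F\bT$, and consider
\[\mathrm{pt}/\bG^F=\bG/\mathrm{Ad}_F\bG\xleftarrow{\ \alpha\ }\bG/\mathrm{Ad}_F\bB\xrightarrow{\ \beta\ }\mathcal X.\]
Here $\alpha$ is proper and $\beta$ is smooth of relative dimension $N$. Let $\ch:\cH\to D^b(k\bG^F)$ be the functor $\alpha_!\beta^*\pi_!$, shifted so that $\ch(\Delta_1)=k[\bG^F/\bU^F]$. The next statement is proved in \cite{Et1,Et2}; see \cite[Sections 1.2 and 2.2]{Et2}.
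\begin{enumerate}
\item[(H4)] Let $Y(w)\subseteq\bG/\bU$ be the Deligne--Lusztig variety. Then $\ch(\Delta_{w,\xi})$ is the part of $R\Gamma_c(Y(w),k)[l(w)]$ in the block of $\xi$ if $wF$ fixes $\xi$, and is zero otherwise. The $\ch(T)$ are projective modules, and they generate the perfect complexes.
\end{enumerate}
By (H1) and base change, the varieties attached to sequences in $W$ satisfy
\[\ch(\Delta_{w_1}*\dots*\Delta_{w_n})\cong R\Gamma_c(Y(w_1,\dots,w_n),k)[l(w_1)+\dots+l(w_n)].\]

\subsection{Convolution with the longest element.}
Let $\cQ_\bG$ be the category of direct summands of the complexes $\ch(T*\Delta_{w_0})$.

\begin{proposition}\label{half}
The indecomposable objects of $\cQ_\bG$ form a tilting complex over $k\bG^F$.
\end{proposition}

\begin{proof}
They generate the perfect complexes by (H4), since $\Delta_{w_0}$ is invertible. As $k\bG^F$ is symmetric, $\Hom(Q,Q'[n])$ is dual to $\Hom(Q',Q[-n])$ for perfect $Q,Q'$. So it suffices to prove that $\Hom(Q,Q'[n])=0$ for $Q,Q'\in\cQ_\bG$ and $n>0$. We first show that, for $X,Y\in\cH$,
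\begin{equation}\label{mackey}
\RHom(\ch X,\ch Y)\in\big\langle\RHom_\cH(\Delta_{v^{-1}}*X*\Delta_{F(v)},Y)[j]\ :\ v\in W,\ j\geq0\big\rangle.
\end{equation}

The left adjoint of $\alpha_!\beta^*$ is $\beta_!\alpha^*[2N]$. So the left side of (\ref{mackey}) is
\[\RHom_{\mathcal X}\big(\beta_!\alpha^*\alpha_!\beta^*\pi_!X[2N],\ \pi_!Y\big).\]
Stratify the fibre product of $\alpha$ with itself by relative position. With $\bU_v=\bU\cap\dot v\bU\dot v^{-1}$, the stratum of $v$ is $\bG/\mathrm{Ad}_F(\bT\bU_v)$. Its two maps to $\mathcal X$ are $g\mapsto g$ and $g\mapsto\dot v^{-1}gF(\dot v)$.

By base change, this stratum contributes $\pi_!X_v[2N]$ to the first argument. Here $X_v$ is obtained at $y$ by integrating $X(\dot vuyu'F(\dot v)^{-1})$, with compact supports, over $(u,u')\in(\bU\times\bU)/\bU_v$. This space has dimension $N+l(v)$. The integrand is pulled back, along a fibration in affine spaces, from the space of dimension $2l(v)$ which computes the convolution in (H1). Therefore
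\[X_v[2N]\cong\Delta_{v^{-1}}*X*\Delta_{F(v)}.\]

Next, $\RHom(\pi_!X',\pi_!Y)=\RHom(X',\pi^!\pi_!Y)$, and $\pi$ is a $\bT$-torsor. The functor $\pi_!$ kills the summands of $Y$ whose monodromy along the fibres is not unipotent. On the other summands, $\pi^!\pi_!$ takes derived coinvariants of this monodromy. These are given by a Koszul complex in degrees $-\dim\bT,\dots,0$. So $\pi^!\pi_!Y\in\langle Y[j]:j\geq0\rangle$, and (\ref{mackey}) follows.

Now take $X=T*\Delta_{w_0}$ and $Y=T'*\Delta_{w_0}$. The braid relations give $\Delta_{w_0}*\Delta_{F(v)}\cong\Delta_{v'}*\Delta_{w_0}$, where $v'=w_0F(v)w_0$. Cancelling $\Delta_{w_0}$, we obtain
\[\RHom_\cH(\Delta_{v^{-1}}*X*\Delta_{F(v)},Y)\cong\RHom_\cH(\Delta_{v^{-1}}*T*\Delta_{v'},T').\]
By (H2) and (\ref{sides}), the first argument on the right lies in $\langle T''[-m]:m\geq0\rangle$. So this complex has no cohomology in positive degrees, and (\ref{mackey}) completes the proof.
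\end{proof}

For the rest of the section, let $e\in\{1,2\}$ and let $\bL=C_\bG(\bS)$ be $e$-split, where $\bS$ is the Sylow $\Phi_e$-torus of $Z^\circ(\bL)$. The map $F$ acts on the cocharacters of $\bS$ as $\pm q$. So a generic cocharacter defines a parabolic subgroup $\bL\bV$ such that $F(\bV)=\bV$ if $e=1$, and $F(\bV)$ is opposite to $\bV$ if $e=2$. For any such $\bV$ put $Y_\bV=\{g\bV:g^{-1}F(g)\in\bV F(\bV)\}$, and define
\[\cR_\bL^\bG=R\Gamma_c(Y_\bV,\cO)[\dim Y_\bV]\otimes^{\mathbb L}_{\cO\bL^F}-.\]
The complex $R\Gamma_c(Y_\bV,\cO)$ is perfect on each side, and $\cR_\bL^\bG$ induces $\pm R_\bL^\bG$ on characters.

\begin{lemma}\label{ind}
\begin{enumerate}[(a)]
\item Up to isomorphism, $\cR_\bL^\bG$ is independent of the choice of such a $\bV$.
\item If $e=2$, then $\cR_\bL^\bG(\cQ_\bL)\subseteq\cQ_\bG$.
\item If $e=2$ and $V$ is a $k\bL^F$-module, then $\cR_\bL^\bG(V)$ has no cohomology in negative degrees.
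\end{enumerate}
\end{lemma}

\begin{proof}
For $e=1$, part (a) is proved in \cite{HL}. For $e=2$ we use the cyclic shift of Deligne and Lusztig, as in \cite[Section 6]{BDR}. Given a second choice $\bV'$, let
\[Y_{\bV,\bV'}=\{(g\bV,g'\bV'):g^{-1}g'\in\bV\bV',\ g'^{-1}F(g)\in\bV'F(\bV)\}.\]
Since $\bV'=(\bV'\cap\bV)(\bV'\cap F(\bV))$, the first projection $Y_{\bV,\bV'}\to Y_\bV$ is an isomorphism. For the same reason $Y_{\bV',F(\bV)}\cong Y_{\bV'}$. The map $(g\bV,g'\bV')\mapsto(g'\bV',F(g\bV))$ from $Y_{\bV,\bV'}$ to $Y_{\bV',F(\bV)}$ is a universal homeomorphism, because two successive maps of this kind compose to $F$. All these maps commute with $\bG^F\times\bL^F$, which proves (a).

Let $e=2$. Identify $(\bL,F)$ with $(\bL_I,\dot wF)$, where $\bL_I$ is a standard Levi subgroup, $w_I$ is the longest element of $W_I$, and $w=w_Iw_0$. For $u_i\in W_I$, transitivity of Deligne--Lusztig varieties gives
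\begin{equation}\label{trans}
\cR_\bL^\bG\ch_\bL(\Delta_{u_1}*\dots*\Delta_{u_n})\cong\ch(\Delta_{u_1}*\dots*\Delta_{u_n}*\Delta_w).
\end{equation}
If $T$ is a tilting sheaf for $\bL$, then $T*\Delta_{w_I}$ lies in $\langle\Delta_u*\Delta_{w_I}\rangle$. It also lies in $\langle\nabla_u*\Delta_{w_I}\rangle=\langle\Delta_{uw_I}\rangle$. By (\ref{trans}), $\cR_\bL^\bG(\cQ_\bL)$ therefore lies in both $\langle\ch(\Delta_u*\Delta_{w_0})\rangle$ and $\langle\ch(\nabla_u*\Delta_{w_0})\rangle$. By (\ref{sides}) and Proposition~\ref{half}, it lies in
\[\langle\cQ_\bG[-m]:m\geq0\rangle\cap\langle\cQ_\bG[m]:m\geq0\rangle=\cQ_\bG.\]

Finally, (H4), (\ref{trans}) and (\ref{sides}) give (c) for projective modules. The general case follows by taking an injective resolution, since $k\bL^F$ is self-injective and $\cR_\bL^\bG$ has finite cohomological amplitude.
\end{proof}

\subsection{Endomorphism algebras.}
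For $e=1$ the next result goes back to Puig \cite{P}, and we follow his way of recognizing a twisted group algebra.

\begin{theorem}\label{derived}
Assume $(*)$, and assume that $R_\bL^\bG(\lambda)$ has norm $|W_\lambda|$. Let $\Lambda$ be an $\cO\bL^F$-lattice affording $\lambda$, let $P$ be its projective cover, and put $\Gamma=\cR_\bL^\bG(P)$.
\begin{enumerate}[(a)]
\item $\Gamma$ is a tilting complex for a block $b$ of $\cO\bG^F$, and $k\otimes\End(\Gamma)\cong k_\gamma(Z\rtimes W_\lambda)$ for some $\gamma\in H^2(W_\lambda,k^\times)$. If $e=2$, the indecomposable summands of $k\otimes\Gamma$ are those of $b\cQ_\bG$, up to a common shift.
\item The simple modules $\varphi$ of this algebra correspond bijectively to the constituents $\chi_\varphi$ of $R_\bL^\bG(\lambda)$, and $\chi_\varphi$ has multiplicity $\pm\dim\varphi$. Each $\Sigma_\varphi$ lifts to a complex $\widehat\Sigma_\varphi$ over $\cO$, with $K\otimes\widehat\Sigma_\varphi$ affording $\chi_\varphi$ in a single degree $m_\varphi$, and
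\[\cR_\bL^\bG(\Lambda)\cong\bigoplus_\varphi\widehat\Sigma_\varphi^{\,\oplus\dim\varphi}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cQ$ be $\cQ_\bG$ if $e=2$, and the category of projective $k\bG^F$-modules if $e=1$. By Lemma~\ref{defect}(a), the block of $\lambda$ is Morita equivalent to the local algebra $kZ$. Its tilting complexes are thus shifts of projective modules. So $k\otimes\Gamma$ lies in a shift of $\cQ$, by Lemma~\ref{ind}(b) if $e=2$. In particular $\RHom(\Gamma,\Gamma)$ is an $\cO$-free algebra $A$ concentrated in degree 0, and each character occurs in at most one degree of $K\otimes\Gamma$.

The action of $Z$ on $P$ gives a homomorphism $\cO Z\to A$. As $\Gamma$ is perfect over $\cO Z$, so is $\RHom(\Gamma,\Gamma)$. Hence $A$ is free over $\cO Z$. Its rank is the dimension of the $Z$-fixed part of $K\otimes A$. The characters $R_\bL^\bG(\lambda\zeta)$ with $1\neq\zeta\in\Irr(Z)$ lie outside the series of $R_\bL^\bG(\lambda)$, so this rank is $|W_\lambda|$.

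The group $W_\lambda$ acts faithfully on $\bS$. As $\ell$ is odd, it acts faithfully on the $\ell$-torsion of $\bS$, and hence on $Z$. Conjugation by a representative of $w\in W_\lambda$, followed by the isomorphism of Lemma~\ref{ind}(a), gives a unit $a_w\in A$ with $a_wza_w^{-1}=w(z)$ for $z\in Z$.

We claim that any units $a_w$ of $\bar A=k\otimes A$ with this property form a $kZ$-basis. Consider the symmetric linear form
\[t(f)=|\bG^F|^{-1}\sum_i(-1)^i\,\mathrm{tr}\big(f,H^i(K\otimes\Gamma)\big)\]
on $A$. It takes values in $\cO$ because $\Gamma$ is perfect, so it reduces to a form on $\bar A$. Let $\underline Z$ be the sum of the elements of $Z$. Then
\[t(\underline Z)=\pm|Z|\,|\bG^F:\bL^F|_{p'}\,\lambda(1)/|\bG^F|\]
is a unit of $\cO$. For $w\neq1$, symmetry shows that the form $y\mapsto t(a_wy)$ on $kZ$ vanishes on the ideal generated by the elements $z-w^{-1}(z)$. This ideal is non-zero, so it contains $\underline Z$. The same applies to $a_v^{-1}a_w$ for $v\neq w$. Thus $t(a_v^{-1}a_w\underline Z)$ is non-zero in $k$ exactly when $v=w$. The map $\bigoplus_wkZ\to\bar A$ given by the $a_w$ is therefore injective on the socle. It is bijective by dimension, which proves the claim.

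It follows that $J(kZ)\bar A$ is a nilpotent ideal, and that the centralizer $\bar A^Z$ lies in $k+J(kZ)\bar A$. So $\bar A^Z$ is local. The units which normalize $Z$ and induce elements of $W_\lambda$ form an extension of $W_\lambda$ by $k^\times\times(1+J(\bar A^Z))$. The second factor has a finite invariant filtration whose quotients are $\mathbb F_\ell$-vector spaces. Since $\ell\nmid|W_\lambda|$, we can choose the $a_w\in\bar A$ with $a_va_w\in k^\times a_{vw}$. Thus $\bar A\cong k_\gamma(Z\rtimes W_\lambda)$. The centre of $\bar A$ is local, so $\Gamma$ belongs to one block $b$.

We next prove generation, shifting so that $\bar\Gamma=k\otimes\Gamma\in\cQ$. Identify $b\cQ$ with the projective modules of an algebra derived equivalent to $k\bG^Fb$. This algebra is symmetric and indecomposable. Let $Q\in b\cQ$ be indecomposable with $\Hom(\bar\Gamma,Q)\neq0$. This space is projective over $kZ$, as above, and hence over $\bar A$. So there is a map $Q'\to Q$ inducing an isomorphism on $\Hom(\bar\Gamma,-)$, where $Q'$ is a sum of summands of $\bar\Gamma$. Its kernel has no composition factor in the head of $\bar\Gamma$, and thus meets the socle of $Q'$ trivially. The map is therefore injective. It splits, so $Q\cong Q'$. By indecomposability of the algebra, every indecomposable object of $b\cQ$ is a summand of $\bar\Gamma$. Hence $\bar\Gamma$ is a tilting complex, and so is its lift $\Gamma$.

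For (b), we have $\RHom(\Gamma,\cR_\bL^\bG\Lambda)=A/IA$, where $I$ is the augmentation ideal of $\cO Z$. This order has semisimple reduction $k_\gamma W_\lambda$. So it is a product of matrix algebras over $\cO$, of sizes $\dim\varphi$. Over $K$ it becomes $\End(K\otimes\cR_\bL^\bG\Lambda)$. Take for the $\widehat\Sigma_\varphi$ the images of its irreducible lattices under the derived equivalence.
\end{proof}

We record two consequences. First, the virtual projective character of $Q_\psi$ satisfies
\begin{equation}\label{dual}
\big([Q_\psi],\chi_\varphi\big)=\pm\delta_{\varphi\psi}.
\end{equation}
Second, $\chi_\varphi$ therefore occurs in some term of $Q_\varphi$, and a reduction of $\chi_\varphi$ is a subquotient of $H^{m_\varphi}(\Sigma_\varphi)$. So for $m=m_\varphi$, the second half of $(\dagger)$ holds automatically.

\subsection{Adapted subcategories.}
Let $W_s\leq W$ be the Weyl group of $\bC=C_{\bG^*}(s)$. Let $W'$ be a parabolic subgroup of $W$, not necessarily standard, contained in $W_s$. Let $\chi\in\cE(\bG^F,s)$ have Jordan correspondent $\psi$. We call $\chi$ \textit{$W'$-generic} if $\psi$ has non-zero inner product with an almost character $R_\rho$, for some $F$-stable $\rho\in\Irr(W_s)$ whose restriction to $W'$ contains $\sgn$.

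Only the $\rho$ in the family of $\psi$ can have $(\psi,R_\rho)\neq0$, and the special one always does \cite[Theorem 4.23]{L}. If $W'$ lies in one irreducible factor of $W_s$, we therefore have two tests, to be applied in that factor.
\begin{enumerate}[(G1)]
\item If the $a$-value of the family is less than the number of reflections in $W'$, then $\chi$ is not $W'$-generic \cite[Section 4.1]{L}.
\item Let $\rho$ be the special character of the family. Suppose that the closure of the unipotent class with Springer character $\rho\otimes\sgn$ contains the regular unipotent elements of the Levi subgroup belonging to $W'$. Then $\chi$ is $W'$-generic. Indeed, the cohomology of the Springer fibre of such an element is the permutation module on the cosets of $W'$ \cite{AL}, and it contains $\rho\otimes\sgn$.
\end{enumerate}

\begin{proposition}\label{adapted}
In Theorem~\ref{derived}, let $e=2$. For each $W'$ as above, the $Q_\varphi$ for which $\chi_\varphi$ is $W'$-generic generate an adapted subcategory.
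\end{proposition}

\begin{proof}
After conjugating by $W$, we may assume that $W'=W_J$ is standard and that $s$ corresponds to a character $\xi$ as in (H3). Let $\cD$ be the thick subcategory generated by the $b\ch(T_{J,\xi}*X)$ for $X\in\cH$. By (H2) and (H4), it is generated by the projective modules $b\ch(T_{J,\xi}*T)$. It is also generated by the objects $b\ch(T_{J,\xi}*T*\Delta_{w_0})$ of $\cQ_\bG$. So $\cD$ is adapted, and it contains $Q_\varphi$ exactly when a shift of $Q_\varphi$ is a summand of one of the latter objects.

By (\ref{dual}), this happens exactly when $\chi_\varphi$ is not orthogonal to all the classes $[\ch(T_{J,\xi}*X)]$. It suffices to test $X=\Delta_x$ for $x\in W$. Let $\psi$ be the Jordan correspondent of $\chi_\varphi$. By (H3), (H4) and (B4), the condition is that
\[\sum_{u\in W'}\sgn(u)\,\big(\psi,R^\bC_{\bT_{uy}}(1)\big)=\sum_\rho(\psi,R_\rho)\sum_{u\in W'}\sgn(u)\,\tilde\rho(uyF)\]
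is non-zero for some $y\in W_s$. Here $\tilde\rho$ is the extension of $\rho$ defining $R_\rho$. As a function of $y$, the inner sum is a matrix coefficient of $\rho$, and it is non-zero exactly when $\rho|_{W'}$ contains $\sgn$. Non-zero matrix coefficients of distinct irreducible representations are linearly independent, so the result follows.
\end{proof}

We say that two characters are \textit{separated} if, for some $W'$, exactly one of them is $W'$-generic.

\begin{corollary}\label{cor}
In Theorem~\ref{derived}, suppose that $W_\lambda$ is a Weyl group and that some $\chi_\varphi$ has multiplicity $\pm1$. If $e=2$, suppose also that whenever $\chi_\varphi\neq\chi_{\varphi'}$ are not separated, we have $m_\varphi=m_{\varphi'}$ and $H^j(\Sigma_\varphi)=0$ for $j<m_\varphi$. Then $mf(b)=1$.
\end{corollary}

\begin{proof}
The algebra $k_\gamma W_\lambda$ has a module of dimension 1, so $\gamma$ is trivial. The characters of $W_\lambda$ are rational, so Galois conjugation fixes every simple module of $k(Z\rtimes W_\lambda)$. If $e=1$, then $\Gamma$ is a progenerator and we are done. If $e=2$, apply Proposition~\ref{crit}(b) to the subcategories of Proposition~\ref{adapted}.
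\end{proof}

\section{ISOLATED BLOCKS OF $E_8$}\label{sec:E8}

Throughout this section $\bG=E_8$ and $\ell$ is odd. We treat the two cases left by Proposition~\ref{reduce}.

\subsection{Blocks above $E_6[\theta^{\pm1}]$.}
We need a consequence of Lusztig's work on the cohomology of the Deligne--Lusztig varieties $X(w)$.

\begin{lemma}\label{bound}
Let $\bM$ be a connected reductive group with $F$ acting trivially on its Weyl group, and let $\chi$ be a unipotent character of $\bM^F$. Let $n_\chi$ be the number of positive roots minus the degree of the degree polynomial of $\chi$. Then $n_\chi$ is the largest $j$ such that $\chi$ occurs in $H_c^{l(w)+j}(X(w),K)$ for some $w$.
\end{lemma}

\begin{proof}
Let $C'_y$ be the Kazhdan--Lusztig basis of the Hecke algebra with parameter $v^2$. By \cite[Theorem 3.8]{L},
\[\sum_j(-1)^j\big(\chi,I\!H^{l(y)+j}(\overline{X(y)})\big)v^j=\pm\sum_\rho(\chi,R_\rho)\,\mathrm{tr}(C'_y,\rho_v).\]
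For $\rho$ in the family of $\chi$ these traces have degree at most $n_\chi$, and their coefficients of $v^{n_\chi}$ are linearly independent functions of $y$ \cite[Chapter 5]{L}. So the statement holds for the intersection cohomology of the closures.

The perverse sheaf $K_{X(w)}[l(w)]$, extended by zero, is an iterated extension of intersection complexes of the $\overline{X(y)}$. Conversely, each of these is an iterated extension of sheaves $K_{X(w)}[l(w)+m]$ with $m\geq0$. Hence the two maxima agree.
\end{proof}

\begin{theorem}\label{caseI}
In case (I) of Proposition~\ref{reduce}, $mf(b)=1$.
\end{theorem}

\begin{proof}
The centralizer $\bC$ of $s$ has type $E_8$, $E_7A_1$ or $E_6A_2$. The group $W_\lambda$ is the stabilizer of $s$ in $W(G_2)$, which is $W(G_2)$, $C_2\times C_2$ or $S_3$ respectively. So $(*)$ holds. Since $\ell\geq5$ divides $q^2-1$, we have $q>2$, and the Mackey formula holds \cite{BMi}. As $\lambda$ is $e$-cuspidal, $R_\bL^\bG(\lambda)$ has norm $|W_\lambda|$. Thus Theorem~\ref{derived} applies, and we verify the hypotheses of Corollary~\ref{cor}.

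The decompositions of Lusztig induction below are from \cite[Theorem 3.2 and the tables]{BMM}. The families and closure relations are from \cite[Chapter 13]{C}.

In type $E_7$, the character $\psi$ induces to $\pm\chi_1\pm\chi_2$. The $a$-values of $\chi_1$ and $\chi_2$ are 7 and 16, and $n_{\chi_1}=63-47=16$. Take $W'$ of type $A_4$, which has ten reflections. Then $\chi_1$ is not $W'$-generic by (G1). The character $\chi_2$ is $W'$-generic by (G2), as the class $A_4$ lies in the closure of $E_7(a_5)$.

\medskip\noindent\textit{The case $s\neq1$.} If $\bC=E_7A_1$, the constituents of $R_{\bL^*}^\bC(\psi)$ are the products of $\chi_1,\chi_2$ with the two unipotent characters of $A_1$. If $\bC=E_6A_2$, they are the products of $\psi$ with the three unipotent characters of $A_2$. In both cases there are $|\Irr(W_\lambda)|$ constituents, in distinct families.

The uniform projections of $R_\bL^\bG(\lambda)$ and $R_{\bL^*}^\bC(\psi)$ correspond up to sign. So $R_\bL^\bG(\lambda)$ has a constituent in each of these families. By Theorem~\ref{derived}(b) it has no others. As its norm is 4 or 6 respectively, some multiplicity is $\pm1$. The constituents are pairwise separated, by $A_4\subset E_7$ and the factor $A_1$ in the first case, and by the subgroups $A_1$ and $A_2$ of the factor $A_2$ in the second. So Corollary~\ref{cor} applies.

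\medskip\noindent\textit{The case $s=1$.} Here $R_\bL^\bG(\lambda)$ has four constituents of multiplicity $\pm1$, with $a$-values $7,8,32,37$. It has two constituents of multiplicity $\pm2$, with $a$-value 16 and $n_\chi=120-104=16$. This settles $e=1$, which was already treated in \cite{F}. Let $e=2$, and consider the following table.
\[
\begin{array}{c|c|c|c|c}
a&\text{special }\rho&\text{class of }\rho\otimes\sgn&W'&\text{reflections in }W'\\ \hline
8&\phi_{1400,8}&D_4(a_1)+A_1&2A_2+2A_1&8\\
16&\phi_{4480,16}&E_8(a_7)&A_4&10\\
32&\phi_{1400,32}&E_8(a_6)&D_5&20\\
37&\phi_{1400,37}&E_8(b_5)&E_6&36
\end{array}
\]
In each row, the class with the name of $W'$ lies in the closure of the class in the third column. So the constituents with that $a$-value are $W'$-generic, by (G2). Those with a smaller $a$-value are not, by (G1). It remains to check the condition of Corollary~\ref{cor} for the two $\varphi$ of dimension 2.

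Let $\bM$ be a 2-split Levi subgroup of type $E_7$ containing $\bL$. Theorem~\ref{derived} applies to $\bL\subset\bM$, with constituents $\chi_1$ and $\chi_2$. Apply Proposition~\ref{crit}(a) to the adapted subcategory for $A_4$. It shows that $\cR_\bL^\bM(\Lambda)$ has a summand $V[-m]$ for some $m$, where $V$ is a lattice affording $\chi_1$.

By transitivity, $\cR_\bM^\bG(V)[-m]$ is a summand of $\cR_\bL^\bG(\Lambda)$. So it is a direct sum of some of the $\widehat\Sigma_\varphi$. Up to signs, $R_\bM^\bG(\chi_1)$ corresponds to a character of $W(G_2)$ induced from a reflection subgroup of order 2. Hence both $\varphi$ of dimension 2 occur. For these $\varphi$, Lemma~\ref{ind}(c) gives
\[H^j(\Sigma_\varphi)=0\quad\text{for }j<m,\]
and in particular $m_\varphi\geq m$.

By Lemma~\ref{bound}, $\chi_1$ occurs in $H_c^{l(u)+16}(X_\bM(u))$ for some $u$. The character $\chi_\varphi$ occurs in $\cR_\bM^\bG(K\otimes V)$ in degree $m_\varphi-m$. Let $w$ be as in (\ref{trans}) for $\bM$. By transitivity over $K$, $\chi_\varphi$ occurs in the cohomology of $X(uw)$ in degree $l(uw)+16+m_\varphi-m$. Since $n_{\chi_\varphi}=16$, Lemma~\ref{bound} forces $m_\varphi\leq m$. Thus $m_\varphi=m$ for both $\varphi$, and Corollary~\ref{cor} applies.
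\end{proof}

\subsection{Elements of order 5.}

\begin{theorem}\label{caseII}
In case (II) of Proposition~\ref{reduce}, $mf(b)=1$.
\end{theorem}

\begin{proof}
Here $\ell\neq5$ and $\bC$ has type $A_4A_4$. All characters in $\cE(\bG^F,s)$, and in the corresponding series of Levi subgroups, are uniform. So Jordan decomposition commutes with Lusztig induction up to sign, and $\hat\sigma$ sends the character with label $(s,\psi)$ to the one with label $(s^\ell,\psi)$. There is one class of isolated elements of order 5. Hence $s^\ell={}^ns$ for some $n\in\bG^{*F}$, and $n$ normalizes $\bC$.

If $F$ interchanges the two factors of $\bC$, then $n$ fixes every unipotent character of $\bC^F$, so $\sigma(b)=b$. Otherwise $q\equiv\varepsilon$ modulo 5 with $\varepsilon=\pm1$. Both factors are then $SL_5(q)$ if $\varepsilon=1$, and $SU_5(q)$ if $\varepsilon=-1$. The characters in $\cE(\bG^F,s)$ are labelled by pairs $(\mu_1,\mu_2)$ of partitions of 5, and $\hat\sigma$ either fixes all labels or interchanges their entries.

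Let $d$ be the order of $\varepsilon q$ modulo $\ell$. The pair $(\bL,\lambda)$ corresponds to two $d$-cores $\kappa_1,\kappa_2$, with weights $w_i=(5-|\kappa_i|)/d$. The constituents of $R_\bL^\bG(\lambda)$ are the $(\mu_1,\mu_2)$ with these cores. If $\kappa_1=\kappa_2$, then $b$ contains a character $(\mu,\mu)$, which is fixed by $\hat\sigma$. So assume that $\kappa_1\neq\kappa_2$.

Then $d\geq2$ and $W_\lambda=(C_d\wr S_{w_1})\times(C_d\wr S_{w_2})$. The degree formula for Jordan decomposition and the hook formula give
\[|\bL^F|_\ell/\lambda(1)_\ell=\Phi_e(q)_\ell^{\,w_1+w_2}=|Z^\circ(\bL)^F|_\ell,\]
so $(*)$ holds. Listing the cores of the partitions of 5 leaves three cases.

\medskip\noindent\textit{Case 1: $w_1+w_2\leq1$.} Then $d\geq3$ and $\ell\geq7$. The group $Z$ is cyclic, and $C_\bG(Z)=\bL$ by \cite[Proposition 2.2]{CE94}. By Lemma~\ref{defect}, $b$ has cyclic defect groups.

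\medskip\noindent\textit{Case 2: $d=2$, with cores $(1)$ and $(2,1)$.} Then $e\in\{1,2\}$ and $W_\lambda=W(B_2)\times C_2$. Up to sign, the multiplicities in $R_\bL^\bG(\lambda)$ are the character degrees of $W_\lambda$. So Theorem~\ref{derived} applies, and some multiplicity is $\pm1$. The Young subgroups of each factor $S_5$ are parabolic in $W$. The character $\mu$ of $S_5$ contains the sign character of $S_\nu$ exactly when the transpose of $\mu$ dominates $\nu$. Hence distinct constituents are separated, and Corollary~\ref{cor} applies.

\medskip\noindent\textit{Case 3: $d=3$, with cores $(2)$ and $(1^2)$.} Then $\ell\geq7$. Take the 1-split Levi subgroup of $\bC$ which in each factor comes from $GL_3(q)\times GL_2(q)$ if $\varepsilon=1$, and from $GU_3(q)\times GL_1(q^2)$ if $\varepsilon=-1$. It equals $C_{\bM^*}(s)$ for a proper 1-split Levi subgroup $\bM$ of $\bG$.

By (B3), $\Irr(b)\cap\cE(\bG^F,s)$ consists of the nine characters with cores $(\kappa_1,\kappa_2)$. Likewise, there is a block $c$ of $\bM^F$ whose characters in $\cE(\bM^F,s)$ are labelled by the nine pairs of partitions of 3. If $\varepsilon=1$, we choose $c$ to have the label $\kappa_i$ on the $i$-th factor $GL_2(q)$.

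For the core $(2)$, Harish-Chandra induction followed by projection onto that core acts on each factor as follows.
\[
\begin{array}{c|ccc}
&(3)&(2,1)&(1^3)\\ \hline
\varepsilon=1&(5)&(2^2,1)&(2,1^3)\\
\varepsilon=-1&(5)&(2,1^3)&(2^2,1)
\end{array}
\]
The first row is Pieri's rule, and the second is obtained by adding a 2-hook. For the core $(1^2)$, transpose all partitions. So the exact biadjoint functors $bR_\bM^\bG c$ and $c\,{}^*R_\bM^\bG b$ induce inverse bijections between the two sets of nine characters.

These sets are basic sets for $b$ and $c$, since $\ell$ is good and the centres are connected \cite{GH}. Both composites therefore fix the class of every simple module. The unit and counit are non-zero on simple modules, so they are isomorphisms on these, and by exactness on all modules. Hence $b$ and $c$ are Morita equivalent. As $\bM\neq E_8$, (B2) and Proposition~\ref{reduce} give $mf(c)=1$.
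\end{proof}

\section{PROOF OF THEOREM~\ref{main}}\label{sec:proof}

\begin{proof}
We use the classification of the finite simple groups. Farrell \cite{F} shows that $mf(b)=1$ for all blocks of the following groups: the covers of the alternating and sporadic groups, the exceptional covers, the groups of Lie type in characteristic $\ell$, and the Suzuki and small Ree groups. The non-principal blocks of the Tits group have defect zero \cite{JLPW}.

Let $G={}^2F_4(2^{2n+1})$ with $n\geq1$, and let $\ell$ be odd. The unipotent blocks are treated in \cite{F}. If $s$ is not isolated, then \cite{BR} reduces the problem to the direct product of an abelian group with $1$, $SL_2(2^{2n+1})$ or a Suzuki group. The latter groups have cyclic Sylow $\ell$-subgroups, so $mf(b)=1$. There is one class of isolated elements $s\neq1$. Its centralizer is $SU_3(2^{2n+1})$, so $\cE(G,s)$ consists of three characters of distinct degrees. Each is fixed by $\hat\sigma$, and $mf(b)=1$ by (B1).

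Every remaining group is a central quotient of some $\bH^F$ as in Section~\ref{sec:lie}. Factoring out a central $\ell'$-subgroup does not change the block algebras which survive. So it suffices to treat the blocks $\bar b$ of $\bH^F/Z_0$, where $b$ lies in $\cE_\ell(\bH^F,s)$.

If $\bH$ has type $A$, we use the argument of \cite{FK}. The group $C^\circ_{\bH^*}(s)$ is a Levi subgroup, dual to some $\bL$. By \cite[Theorem 7.7]{BDR}, $b$ is Morita equivalent, compatibly with $Z_0$, to a block of a group $N$ covering a block in $\cE_\ell(\bL^F,s)$. Here $\bL^F\trianglelefteq N$, the quotient is cyclic, and $N$ fixes the linear character $\hat s$. Twisting by an extension of $\hat s$ to $N$, we obtain a block $c$ of $N$ which covers a unipotent block of $\bL^F$. Unipotent characters in type $A$ are rational, so $\sigma(c)$ covers the same block. Hence $c$ and $\sigma(c)$ differ by a linear $\ell'$-character of $N/\bL^F$ \cite[Lemma 2.9]{FK}, and $mf(\bar b)=1$.

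Now suppose that $\bH$ is not of type $A$. By (B2) we may replace $\bH$ by a Levi subgroup $\bG$ such that $C_{\bH^*}(s)\leq\bG^*$ and $s$ is quasi-isolated in $\bG^*$. If $\ell$ is odd, then $mf(\bar b)=1$ by Proposition~\ref{reduce} and Theorems~\ref{caseI} and~\ref{caseII}. This proves (a).

Let $\ell=2$. For $s=1$ the assertion is proved in \cite[Section 5]{F}. (The blocks of type $E_7$ which are handled there through their defect groups are tame; for quaternion defect groups see \cite[Theorem 1.1]{EEKLS}.) If $\bG=E_8$ and $s$ has order 5, then $\cE_2(\bG^F,s)$ is a single block by the tables of \cite{KM1}. It is $\sigma$-stable because $s^2$ is conjugate to $s$.

In all other cases, choose $\chi\in\Irr(b)\cap\cE(\bG^F,s)$. By Lemmas~\ref{order} and~\ref{chev}, $mf(\bar b)=1$ unless $\chi$ is ambiguous. If it is ambiguous, then $C^\circ_{\bG^*}(s)$ has a factor $E_6$ or $E_7$, and $mf(\bar b)\leq2$. For $\bH=E_8$ this is the second exception in (b).

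The only other possibility is $\bH=E_7$ with a factor $E_6$. A quasi-isolated element of $\bH^*$ with such a centralizer has order 2 \cite{Bo}, whereas $s$ has odd order. So $\bG$ has type $E_6$. Then $b$ covers the character $E_6[\theta^{\pm1}]$ or ${}^2E_6[\theta^{\pm1}]$ of $[\bG,\bG]^F$, which has 2-defect zero. Since $\bG^F/[\bG,\bG]^F$ is cyclic, the defect groups of $b$ and $\bar b$ are cyclic, and $mf(\bar b)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} {\sc Alvis, D., and Lusztig, G.} On Springer's correspondence for simple groups of type $E_n$ ($n=6,7,8$). {\em Math. Proc. Cambridge Philos. Soc. 92} (1982).

\bibitem{BRi} {\sc Bezrukavnikov, R., and Riche, S.} A topological approach to Soergel theory. In {\em Representation theory and algebraic geometry}. Birkh\"auser, 2022.

\bibitem{BY} {\sc Bezrukavnikov, R., and Yun, Z.} On Koszul duality for Kac--Moody groups. {\em Represent. Theory 17} (2013), 1--98.

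\bibitem{Bo} {\sc Bonnaf\'e, C.} Quasi-isolated elements in reductive groups. {\em Comm. Algebra 33} (2005), 2315--2337.

\bibitem{BDR} {\sc Bonnaf\'e, C., Dat, J.-F., and Rouquier, R.} Derived categories and Deligne--Lusztig varieties II. {\em Ann. of Math. (2) 185} (2017), 609--670.

\bibitem{BDuR} {\sc Bonnaf\'e, C., Dudas, O., and Rouquier, R.} Translation by the full twist and Deligne--Lusztig varieties. {\em J. Algebra 558} (2020), 129--145.

\bibitem{BMi} {\sc Bonnaf\'e, C., and Michel, J.} Computational proof of the Mackey formula for $q>2$. {\em J. Algebra 327} (2011), 506--526.

\bibitem{BR} {\sc Bonnaf\'e, C., and Rouquier, R.} Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig. {\em Publ. Math. IH\'ES 97} (2003), 1--59.

\bibitem{BMM} {\sc Brou\'e, M., Malle, G., and Michel, J.} Generic blocks of finite reductive groups. {\em Ast\'erisque 212} (1993), 7--92.

\bibitem{CE94} {\sc Cabanes, M., and Enguehard, M.} On unipotent blocks and their ordinary characters. {\em Invent. Math. 117} (1994), 149--164.

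\bibitem{CE} {\sc Cabanes, M., and Enguehard, M.} {\em Representation theory of finite reductive groups}. Cambridge University Press, 2004.

\bibitem{C} {\sc Carter, R.~W.} {\em Finite groups of Lie type}. Wiley, 1985.

\bibitem{CR} {\sc Chuang, J., and Rouquier, R.} Perverse equivalences. Preprint.

\bibitem{Cr} {\sc Craven, D.~A.} Perverse equivalences and Brou\'e's conjecture II: the cyclic case. arXiv:1207.0116.

\bibitem{DM} {\sc Digne, F., and Michel, J.} On Lusztig's parametrization of characters of finite groups of Lie type. {\em Ast\'erisque 181--182} (1990), 113--156.

\bibitem{EEKLS} {\sc Eaton, C., Eisele, F., Kessar, R., Linckelmann, M., and Schaeffer Fry, A.~A.} On 2-blocks with quaternion defect groups. arXiv:2608.12052.

\bibitem{EL} {\sc Eisele, F., and Livesey, M.} Arbitrarily large Morita Frobenius numbers. {\em Algebra Number Theory 16} (2022).

\bibitem{Et1} {\sc Eteve, A.} Free monodromic Hecke categories and their categorical traces. Preprint, 2024.

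\bibitem{Et2} {\sc Eteve, A.} Tilting representations of finite groups of Lie type. arXiv:2412.13326.

\bibitem{Et3} {\sc Eteve, A.} Generic unipotent representations of finite reductive groups. arXiv:2611.16014.

\bibitem{Et4} {\sc Eteve, A.} On the Brou\'e--Digne--Michel conjectures: disjointness of the cohomology groups. arXiv:2611.16017.

\bibitem{F} {\sc Farrell, N.} On the Morita Frobenius numbers of blocks of finite reductive groups. {\em J. Algebra 471} (2017), 299--318. arXiv:1602.02998.

\bibitem{FK} {\sc Farrell, N., and Kessar, R.} Rationality of blocks of quasi-simple finite groups. {\em Represent. Theory 23} (2019), 325--349.

\bibitem{GH} {\sc Geck, M., and Hiss, G.} Basic sets of Brauer characters of finite groups of Lie type. {\em J. Reine Angew. Math. 418} (1991), 173--188.

\bibitem{GM} {\sc Geck, M., and Malle, G.} {\em The character theory of finite groups of Lie type}. Cambridge University Press, 2020.

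\bibitem{Go} {\sc Gouttard, V.} {\em Perverse monodromic sheaves}. PhD thesis, Universit\'e Clermont Auvergne, 2021.

\bibitem{HL} {\sc Howlett, R.~B., and Lehrer, G.~I.} On Harish-Chandra induction and restriction for modules of Levi subgroups. {\em J. Algebra 165} (1994), 172--183.

\bibitem{JLPW} {\sc Jansen, C., Lux, K., Parker, R., and Wilson, R.} {\em An atlas of Brauer characters}. Oxford University Press, 1995.

\bibitem{K} {\sc Kessar, R.} A remark on Donovan's conjecture. {\em Arch. Math. (Basel) 82} (2004), 391--394.

\bibitem{KM1} {\sc Kessar, R., and Malle, G.} Quasi-isolated blocks and Brauer's height zero conjecture. {\em Ann. of Math. (2) 178} (2013), 321--384.

\bibitem{KM2} {\sc Kessar, R., and Malle, G.} Lusztig induction and $\ell$-blocks of finite reductive groups. {\em Pacific J. Math. 279} (2015), 269--298.

\bibitem{L} {\sc Lusztig, G.} {\em Characters of reductive groups over a finite field}. Princeton University Press, 1984.

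\bibitem{OA} {\sc OpenAI.} Donovan's conjecture over algebraically closed fields. Preprint, github.com/openai/math, 2026.

\bibitem{P} {\sc Puig, L.} Alg\`ebres de source de certains blocs des groupes de Chevalley. {\em Ast\'erisque 181--182} (1990), 221--236.

\end{thebibliography}

\end{document}
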